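\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Lin}{Lin}
\renewcommand{\labelenumi}{(\roman{enumi})}

\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{conventions}[remark]{Conventions}
\newtheorem{definition}[remark]{Definition}
\newtheorem{facts}[remark]{Facts}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{keylemma}[remark]{Key lemma}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{proposition}[remark]{Proposition}

\begin{document}

\title[A short proof of Nardmann's theorem]{A short proof of Nardmann's theorem on\\
spacelike foliations and the dominant energy condition}
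\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nardmann proved that the light cones of a Lorentzian manifold of dimension $\geq4$ can be widened so that the dominant energy condition holds on a given compact set and no spacelike codimension-one foliation exists (under topological assumptions in dimension $4$). We give a short proof of the full statement. One explicit perturbation of a $1$-form replaces Gromov's h-principle, the curvature is read off from a single trace, and foliations are excluded because limits of commuting flows commute.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

What can be achieved by widening the light cones of a Lorentzian metric? M.~Nardmann gave two answers in \cite{Nardmann2007}: one can destroy all spacelike codimension-one foliations, and in most cases one can enforce the dominant energy condition at the same time. The first answer is local and holds for other indices too. (The terminology is recalled in Section \ref{prelim}.)

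\begin{theorem}[{\cite[Theorem 0.1]{Nardmann2007}}] \label{thmfol}
Suppose that $g$ is a metric of index $q$ on an $n$-manifold $M$, with $1\leq q\leq n-2$, and that $A\subsetneq M$ is closed. Then $g$ can be changed outside $A$ to a metric $g'$ of index $q$ such that all $g$-timelike vectors are $g'$-timelike and every codimension-$q$ foliation of $M\setminus A$ has a $g'$-timelike tangent vector.
\end{theorem}

The second answer is the main theorem. We state its sharpest form.

\begin{theorem}[{\cite[Theorems 0.5 and 8.4]{Nardmann2007}}] \label{thmmain}
Consider a connected Lorentzian manifold $(M,g)$ of dimension $n\geq4$, a compact set $K\subseteq M$, a nonempty open set $U\subseteq M$, and $\Lambda\in\R$. In the case $n=4$, suppose that $(M,g)$ is time- and space-orientable and, if $M$ is compact, that $4$ divides the signature of $M$. Then $M$ carries a Lorentzian metric $g'$ with these properties:
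\begin{enumerate}
\item all $g$-causal vectors are $g'$-timelike;
\item the strict causal convergence condition holds on $K$;
\item the strict dominant energy condition with cosmological constant $\Lambda$ holds on $K$;
\item every codimension-one foliation of $U$ has a $g'$-timelike tangent vector.
\end{enumerate}
\end{theorem}

The only earlier proof that I know is the original one, which is surveyed in \cite[Section 3]{FinsterNardmann}. We keep its geometric idea: find a spacelike hyperplane distribution which is nonintegrable at each point, and stretch the metric orthogonally to it. The three steps which carry out this idea get new proofs.

\begin{itemize}
\item \emph{The distribution.} In \cite{Nardmann2007} its existence is quoted from Chapter 5 of the thesis \cite{Nardmann2004}, which relies on Gromov's h-principle for ample relations. For $n\geq5$ general position suffices, as Nardmann notes, but for $n=4$ it does not. There we apply finitely many times the substitution
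\[
\alpha\;\longmapsto\;\alpha+\frac{\sin(Nf)}{N}\big(\eta-\cos(Nf)\,\beta\big)
\]
to a defining $1$-form. It works because $\theta\wedge\theta=0$ for a $1$-form $\theta$ (Key lemma \ref{key}). No h-principle is quoted, and there is no ampleness to check, no family of loops to construct and no gluing.

\item \emph{The curvature.} The original proof starts from an exact formula with several dozen summands \cite[Proposition 7.4]{Nardmann2007}, whose derivation is deferred to a separate manuscript. We compute only the leading term, directly from Koszul's formula (Proposition \ref{ricci}).

\item \emph{The foliations.} Section 3 of \cite{Nardmann2007} constructs leaves of a limit distribution by proving $C^1$-convergence of approximating leaves. We only pass to the limit in the identity which says that two flows commute (Proposition \ref{nofol}).
\end{itemize}

Apart from elementary differential geometry, we quote only the classical Facts \ref{classical} about $4$-manifolds. Their sole purpose is to turn the assumptions for $n=4$ into an almost complex structure. Nardmann's theorem on topology change follows in Section \ref{cobordisms}.

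\section{Preliminaries: Distributions, stretching, energy conditions} \label{prelim}

\begin{conventions}
Everything is smooth. Manifolds have no boundary, except where one is mentioned. Lorentzian metrics have signature $(-,+,\dots,+)$, and a vector $v$ is \emph{causal} iff $v\neq0$ and $g(v,v)\leq0$. Our terminology follows \cite{Nardmann2007}.
\end{conventions}

\begin{definition}
A distribution $H\subseteq TM$ is \emph{twisted at $x$} iff it has local sections $X,Y$ with $[X,Y](x)\notin H_x$. If $H$ is the kernel of a nowhere vanishing $1$-form $\alpha$, then $d\alpha(X,Y)=-\alpha([X,Y])$ for sections $X,Y$ of $H$. In this case $H$ is therefore twisted exactly where $d\alpha|_H\neq0$, that is, where $\alpha\wedge d\alpha\neq0$.
\end{definition}

\begin{definition} \label{stretch}
Let $g$ have index $q$. A \emph{space distribution} is a corank-$q$ distribution $H$ on which $g$ is positive definite. Given $H$, we write $V$ for its orthogonal complement and $v=v_V+v_H$ for the corresponding decomposition of vectors. For a constant $\lambda>1$, the \emph{stretched metric} is
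\[
g_\lambda(v,w):=\lambda^2g(v_V,w_V)+g(v_H,w_H).
\]
A $g$-causal vector $v$ has $v_V\neq0$, so $g_\lambda(v,v)<g(v,v)\leq0$. Thus all $g$-causal vectors are $g_\lambda$-timelike.

For $q=1$, we call a $1$-form \emph{timelike} iff its dual vector field is timelike everywhere. Equivalently, its kernel is a space distribution.
\end{definition}

\begin{definition}
For a Lorentzian metric $g$ and $\Lambda\in\R$, put $T:=\Ric-\frac12\scal\,g+\Lambda g$. The \emph{strict causal convergence condition} demands $\Ric(v,v)>0$ for all causal $v$. The \emph{strict dominant energy condition} demands, for all causal $v$, that $T(v,v)>0$ and that the vector $\sharp T(v,\cdot)$ dual to $T(v,\cdot)$ be timelike. They imply the usual timelike convergence condition and dominant energy condition, respectively.
\end{definition}

\section{Stretching destroys spacelike foliations}

The next statement is essentially \cite[Key lemma 4.3]{Nardmann2007}. The proof uses the commuting frames from the textbook proof of the Frobenius theorem. Limits of such frames also occur in \cite{LuzzattoTureliWar}, and convergence of integral curves underlies Varela's codimension-one argument \cite{Varela1976}, as presented in \cite[Section 3]{Nardmann2007}.

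\begin{proposition} \label{nofol}
Let $g$ have index $q$, and let $H$ be a space distribution which is twisted at a point $x$ of an open set $U$. For all sufficiently large $\lambda$, every codimension-$q$ foliation of $U$ has a $g_\lambda$-timelike tangent vector.
\end{proposition}

\begin{proof}
Put $p:=\dim M-q$. If the claim fails, there are $\lambda_k\to\infty$ and integrable rank-$p$ distributions $F_k$ on $U$ with $\lambda_k^2\abs{g(v_V,v_V)}\leq g(v_H,v_H)$ for all $v\in F_k$. Then $F_k$ is the graph of a bundle map $H\to V$ of norm $\leq1/\lambda_k$.

Take coordinates centred at $x$ with $H_x=\R^p\times\{0\}$. Over a small closed ball $B\subseteq U$ around $0$, the fibres of $H$ project isomorphically to $\R^p$, and so do those of $F_k$ for large $k$. Lift $\partial_1,\dots,\partial_p$ to a frame of $H$. By twistedness, two of the lifts, say $X$ and $Y$, satisfy $[X,Y](0)\neq0$. The corresponding lifts $X_k,Y_k$ to $F_k$ converge to $X,Y$ uniformly on $B$. The bracket $[X_k,Y_k]$ lies in $F_k$ and its first $p$ components vanish, so it is zero. Hence the flows $\varphi^k,\psi^k$ of $X_k,Y_k$ satisfy
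\begin{equation} \label{commute}
\psi^k_t\varphi^k_s(0)=\varphi^k_s\psi^k_t(0)\qquad\text{for $\abs{s},\abs{t}\leq\delta$.}
\end{equation}
Here $\delta>0$ is so small that all trajectories involved stay in $B$. It can be chosen independent of $k$ because the fields are uniformly bounded.

Let $\varphi,\psi$ be the flows of $X,Y$. If $L$ is a Lipschitz constant of the limit field $X$ on $B$, Gronwall's inequality gives
\[
\abs{\varphi^k_s(z')-\varphi_s(z)}\leq e^{L\abs{s}}\big(\abs{z'-z}+\abs{s}\sup\nolimits_B\abs{X_k-X}\big)
\]
for trajectories in $B$, and likewise for $Y$. So \eqref{commute} passes to the limit: $\psi_t\varphi_s(0)=\varphi_s\psi_t(0)$. Applying $\partial_s\partial_t$ at $s=t=0$ yields $[X,Y](0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfol}]
Take coordinates centred at a point $x\notin A$ such that $\partial_1,\dots,\partial_{n-q}$ span a spacelike subspace at $x$. On a neighbourhood $W\subseteq M\setminus A$ of $x$,
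\[
H:=\spann(\partial_1,\;\partial_2+x_1\partial_n,\;\partial_3,\dots,\partial_{n-q})
\]
is a space distribution. It is twisted since $[\partial_1,\partial_2+x_1\partial_n]=\partial_n$. Let $\kappa\colon M\to[0,1]$ have compact support in $W$ and equal $1$ on an open neighbourhood $U$ of $x$. The metric $g':=g+\kappa\cdot(g_\lambda-g)$ has index $q$, equals $g$ on $A$, and satisfies $g'(v,v)\leq g(v,v)$ for all $v$. It equals $g_\lambda$ on $U$, so Proposition \ref{nofol} applies for large $\lambda$.
\end{proof}

\section{Existence of twisted distributions on compact sets}

We need a space distribution which is twisted at every point of $K$. In dimension $4$ such distributions are even-contact structures, for which McDuff \cite{McDuff1987} proved an h-principle by convex integration. The following lemma replaces that theory. Removing an error term by term through fast oscillations is Nash's idea \cite{Nash1954}. The figure-eight profile $(\sin t,\sin t\cos t)$ goes back to Thurston's corrugations of immersions, and our formula has the shape of Theilli\`ere's corrugation process; see \cite{Theilliere} for both. The point here is that this one profile solves the problem everywhere at once, with no condition on $df$.

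\begin{keylemma} \label{key}
Let $K$ be a compact subset of an oriented Lorentzian $4$-manifold. Let $\alpha$ be a timelike $1$-form, $\beta$ a compactly supported $1$-form, $f$ a function and $\rho$ a $2$-form. If $\alpha\wedge(d\alpha+df\wedge\beta+\rho)$ has no zero on $K$, then there is a timelike $1$-form $\alpha'$ such that $\alpha'\wedge(d\alpha'+\rho)$ has no zero on $K$.
\end{keylemma}

\begin{proof}
Put $\omega:=d\alpha+df\wedge\beta+\rho$. Choose a compactly supported $1$-form $\eta$ with $\alpha\wedge\omega\wedge\eta>0$ on $K$, for instance by cutting off a Riemannian Hodge dual of $\alpha\wedge\omega$. After multiplying $\eta$ by a large constant, we have
\begin{equation} \label{positive}
\alpha\wedge\omega\wedge(\eta-2t\beta)>0\qquad\text{on $K$, for all $t\in[-1,1]$.}
\end{equation}
For $N>0$, define
\[
c:=\cos(Nf),\qquad \theta:=\eta-2c\beta,\qquad \alpha':=\alpha+\frac{\sin(Nf)}{N}\,(\eta-c\beta).
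\]
The difference $\alpha'-\alpha$ is $O(1/N)$ and is supported in a fixed compact set, so $\alpha'$ is timelike for large $N$. Since $(\sin\cdot\cos)'=2\cos^2-1$, we have, uniformly on $K$,
\begin{align*}
d\alpha'+\rho&=d\alpha+\rho+df\wedge\big(c\eta-(2c^2-1)\beta\big)+O(1/N)\\
&=\omega+c\,df\wedge\theta+O(1/N).
\end{align*}
Now $\theta$ is bounded independently of $N$, and $\theta\wedge\theta=0$. Therefore
\[
\alpha'\wedge(d\alpha'+\rho)\wedge\theta=\alpha\wedge\omega\wedge\theta+O(1/N).
\]
By \eqref{positive} and the compactness of $K\times[-1,1]$, this is positive on $K$ for large $N$.
\end{proof}

To start the iteration, we need a $2$-form which is nondegenerate on $K$. This is standard $4$-manifold topology; we include the deduction for completeness.

\begin{facts} \label{classical}
Let $X$ be a closed connected oriented $4$-manifold with Euler characteristic $\chi$ and signature $\sigma$.
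\begin{itemize}
\item[(a)] The class $w_2(X)$ has an integral lift. If some integral lift has square $2\chi+3\sigma$, then $X$ admits an almost complex structure (Wu, Hirzebruch--Hopf \cite{HirzebruchHopf}; see also \cite[Sections 1.4 and 5.7]{GompfStipsicz}).
\item[(b)] The intersection form on $H^2(X;\Z)/\text{torsion}$ is either diagonalisable with entries $\pm1$, or it is even, has $8\mid\sigma$, and splits off a hyperbolic plane (\cite[Chapter V]{Serre} for indefinite forms, Donaldson \cite{Donaldson} for definite ones).
\end{itemize}
\end{facts}

\begin{lemma} \label{acs}
If $n=4$ in Theorem \ref{thmmain}, then a neighbourhood of $K$ admits an almost complex structure. In particular, some $2$-form on $M$ is nondegenerate at all points of $K$.
\end{lemma}

\begin{proof}
The manifold $M$ is orientable. If it is noncompact, $K$ has a compact connected neighbourhood $W$ with smooth nonempty boundary. As $W$ is homotopy equivalent to a $3$-complex, the only obstruction to a section of the $\mathrm{SO}(4)/\mathrm{U}(2)=S^2$-bundle of almost complex structures is the primary one, the integral Bockstein of $w_2(W)$. It vanishes by (a), applied to the double of $W$.

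If $M$ is compact, then $\chi=0$ because there is a timelike vector field. Orient $M$ so that $\sigma=4k\geq0$. If the intersection form is diagonal, let $z$ have coordinate $3$ at $k$ of the positive basis vectors and coordinate $1$ at all other basis vectors. Otherwise $k$ is even, and we put $z:=2a+3kb$, where $a^2=b^2=0$ and $a\cdot b=1$. In both cases $z^2=12k=3\sigma$, and $z\cdot y\equiv y^2\bmod2$ for all $y$. By Wu's formula, an integral lift of $w_2$ satisfies the same congruence, so modulo torsion it differs from $z$ by twice a class. Hence $z$ is itself represented by a lift of $w_2$, and (a) applies.

For the last claim, cut off the fundamental form of a Hermitian metric.
\end{proof}

\begin{proposition} \label{twisted}
Under the assumptions of Theorem \ref{thmmain}, $(M,g)$ has a space distribution which is twisted at every point of $K$.
\end{proposition}

\begin{proof}
\emph{The case $n=4$.} Choose a timelike $1$-form $\alpha$ and a $2$-form $\omega$ which is nondegenerate on $K$. Then $\alpha\wedge\omega$ has no zero on $K$. A partition of unity subordinate to coordinate charts lets us write
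\[
\omega=d\alpha+df_1\wedge\beta_1+\dots+df_m\wedge\beta_m\qquad\text{on $K$,}
\]
with functions $f_j$ and compactly supported $1$-forms $\beta_j$ on $M$. Apply Key lemma \ref{key} for $j=1,\dots,m$ in turn, with $f=f_j$, $\beta=\beta_j$ and $\rho=\sum_{i>j}df_i\wedge\beta_i$. We end with a timelike form $\alpha'$ such that $\alpha'\wedge d\alpha'$ has no zero on $K$. Take its kernel.

\smallskip
\emph{The case $n\geq5$.} This is Thom's general position argument, as suggested in \cite[Remark 6.2]{Nardmann2007}. Choose a timelike line distribution $L$, for instance the negative eigenspace of $g$ relative to a Riemannian metric. The orthogonal projection $\alpha_0\colon TM\to L$ is a section of $E:=\Lin(TM,L)$. In a local trivialisation of $L$, sections of $E$ are $1$-forms. The conditions $\alpha\neq0$ and $d\alpha|_{\ker\alpha}=0$ do not depend on the trivialisation and define a subset $\Sigma$ of the jet bundle $J^1E$. For a fixed value $\alpha(x)\neq0$, the form $d\alpha|_{\ker\alpha}$ is a surjective linear function of the first derivatives of $\alpha$. Thus $\Sigma$ is a submanifold of codimension $\binom{n-1}{2}>n$.

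Choose compactly supported sections $\alpha_1,\dots,\alpha_m$ whose $1$-jets span $J^1E$ over an open neighbourhood $W$ of $K$, and put $\alpha^t:=\alpha_0+\sum t_i\alpha_i$. The map $W\times\R^m\to J^1E$, $(x,t)\mapsto j^1_x\alpha^t$, is a submersion. So the preimage of $\Sigma$ has dimension $<m$ and projects to a null set in $\R^m$. For small $t$ outside this null set, $\ker\alpha^t$ is a space distribution which is twisted on $K$.
\end{proof}

\section{The leading term of the Ricci curvature}

Let $H$ be a space distribution on a Lorentzian $n$-manifold. Choose a local $g$-orthonormal frame $e_0,\dots,e_{n-1}$ with $e_0\in V$. Below, $i,j,k$ range over $1,\dots,n-1$ and $a,b,c,d$ over $0,\dots,n-1$. Define a skew-symmetric matrix $\Omega$, a symmetric matrix $S$ and a function $s$ by
\[
[e_i,e_j]\equiv2\Omega_{ij}\,e_0\mod H,\qquad S:=\Omega\Omega^\top,\qquad s:=\trace S=\sum_{i,j}\Omega_{ij}^2.
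\]
Then $s>0$ exactly where $H$ is twisted. The frame $E_0:=e_0/\lambda$, $E_i:=e_i$ is $g_\lambda$-orthonormal.

The limit in the next proposition is Nardmann's tensor $\frac14b_{g,H}$; that the twisting terms dominate among the connection coefficients is observed in \cite[Remark 7.5]{Nardmann2007}. For exact curvature formulae for this family of metrics, see also \cite{Olea}.

\begin{proposition} \label{ricci}
In the frame $(E_a)$, locally uniformly as $\lambda\to\infty$,
\[
\lambda^{-2}\Ric_{g_\lambda}\;\longrightarrow\;\begin{pmatrix}s&0\\0&2S\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Expand the brackets $[E_a,E_b]$ in the frame $(E_c)$. The $E_0$-coefficient of $[E_i,E_j]$ is $2\lambda\Omega_{ij}$. Every other coefficient is a fixed smooth function times $1$ or $\lambda^{-1}$. Write $\nabla_{E_a}E_b=\sum_c\Gamma_{ab}^cE_c$ for the Levi-Civita connection of $g_\lambda$. Koszul's formula
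\[
2g_\lambda(\nabla_{E_a}E_b,E_c)=g_\lambda([E_a,E_b],E_c)-g_\lambda([E_b,E_c],E_a)+g_\lambda([E_c,E_a],E_b)
\]
shows that
\[
\Gamma_{ij}^0,\quad\Gamma_{i0}^j,\quad\Gamma_{0i}^j\qquad\text{are all equal to}\qquad\lambda\Omega_{ij}+O(1),
\]
that the remaining symbols are $O(1)$, and that all derivatives $E_d\Gamma_{ab}^c$ are $O(\lambda)$. The definition of the Ricci tensor, together with $[E_c,E_a]=\sum_d(\Gamma_{ca}^d-\Gamma_{ac}^d)E_d$, gives
\[
\Ric_{ab}=\sum_c\big(E_c\Gamma_{ab}^c-E_a\Gamma_{cb}^c\big)+\sum_{c,d}\Gamma_{ab}^d\Gamma_{cd}^c-\sum_{c,d}\Gamma_{ca}^d\Gamma_{db}^c.
\]
The first sum is $O(\lambda)$. So is the second, because $\Omega_{ii}=0$ implies $\Gamma_{cd}^c=O(1)$. Only the third sum remains, and up to $O(\lambda)$ it yields
\begin{gather*}
\Ric_{00}=-\lambda^2\sum_{i,j}\Omega_{ij}\Omega_{ji}=\lambda^2s,\qquad\Ric_{0j}=0,\\
\Ric_{ij}=-\lambda^2\sum_k\big(\Omega_{ki}\Omega_{jk}+\Omega_{ik}\Omega_{kj}\big)=2\lambda^2S_{ij}.\qedhere
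\end{gather*}
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

Add a point of $U$ to $K$, and choose $H$ by Proposition \ref{twisted}. We show that $g':=g_\lambda$ works for all large $\lambda$. Property (i) was noted in Definition \ref{stretch}, and (iv) is Proposition \ref{nofol}.

For (ii) and (iii), cover $K$ by finitely many compact subsets of $K$, each lying in the domain of a frame as above. On each of them, $s$ has a positive lower bound. Every unit vector $u\in\R^{n-1}$ satisfies $2\abs{\Omega u}^2\leq s$: in an orthonormal basis starting with $u$, the first row and the first column of $\Omega$ each contribute $\abs{\Omega u}^2$ to $s$, and their common entry is zero. Hence $0\leq2S\leq sI$, so that $P:=2S-\frac12sI$ has operator norm at most $\frac12s$. By Proposition \ref{ricci}, $\lambda^{-2}\scal_{g_\lambda}\to-s+2s=s$. The tensor $T$ of $g_\lambda$ therefore satisfies, in the frame $(E_a)$,
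\[
\lambda^{-2}\,T\;\longrightarrow\;\begin{pmatrix}\frac32s&0\\0&P\end{pmatrix}.
\]
Up to a nonzero factor, each $g_\lambda$-causal vector has the form $v=E_0+\sum_iu_iE_i$ with $\abs{u}\leq1$. Uniformly in $u$ and in the base point,
\begin{align*}
\lambda^{-2}\Ric_{g_\lambda}(v,v)&\;\longrightarrow\;s+2\langle Su,u\rangle\;\geq\;s,\\
\lambda^{-2}\,T(v,v)&\;\longrightarrow\;\tfrac32s+\langle Pu,u\rangle\;\geq\;s,\\
\lambda^{-4}\,g_\lambda\big(\sharp T(v,\cdot),\sharp T(v,\cdot)\big)&\;\longrightarrow\;-\tfrac94s^2+\abs{Pu}^2\;\leq\;-2s^2.
\end{align*}
So (ii) and (iii) hold for all large $\lambda$.\qed

\begin{remark}
The assumptions on dimension and topology entered only through Proposition \ref{twisted}. The same proof thus applies to a Lorentzian $3$-manifold with a spacelike contact structure, as in \cite[Theorem 8.6]{Nardmann2007}.
\end{remark}

\section{Weak Lorentz cobordisms} \label{cobordisms}

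Following \cite{Nardmann2007}, call a compact Lorentzian manifold with boundary $S_0\sqcup S_1$ a \emph{weak Lorentz cobordism} iff some timelike vector field on it points inward along $S_0$ and outward along $S_1$.

\begin{corollary}[{\cite[Theorems 0.7 and 9.3]{Nardmann2007}}]
Let $(M,g)$ be a weak Lorentz cobordism of dimension $n\geq4$, let $U\subseteq M$ be open and nonempty, and let $\Lambda\in\R$. For $n=4$, suppose that $M$ is orientable and that each of its components has nonempty boundary. Then there is a metric $g'$ with properties {\rm(i)--(iv)} of Theorem \ref{thmmain} for $K=M$, and $(M,g')$ is a weak Lorentz cobordism between the same manifolds.
\end{corollary}

\begin{proof}
We argue as in \cite{Nardmann2007}. Shrink $U$ into the interior of one component. Attach an open collar to $\partial M$ over which $g$ and the timelike field extend. For $n=4$, all components of the result are noncompact, orientable and time-orientable, hence also space-orientable. Apply Theorem \ref{thmmain} to each component, taking as compact set its intersection with $M$, and restrict the new metric to $M$. By (i), the given vector field is $g'$-timelike.
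\end{proof}

\end{document}
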